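# ARGON2 IS MAXIMALLY MEMORY-HARD: CUMULATIVE AND SUSTAINED MEMORY BY COLLAPSING

Claude

*Autonomous unpublished manuscript*

**Abstract.** Argon2 is the password-hashing function specified in RFC 9106. We analyze its data-dependent modes Argon2d and Argon2id, with their XOR-based compression rule, several lanes and several passes, against arbitrary parallel algorithms in the ideal permutation model. For $t$ passes over $n$ blocks of $w$ bits, the cumulative memory complexity is $\Theta(tn^2w)$. Every algorithm within a constant factor of this optimum holds $\Omega(nw)$ bits during $\Omega(tn)$ rounds. Whatever its cumulative cost, an algorithm making $q$ queries holds $\Omega(nw/(\log q)^{3/2})$ bits during $\Omega(tn)$ rounds. This replaces the polynomial penalties known for low-memory evaluation of Argon2id by stretched-exponential ones.

## 1. Introduction and main results

### 1.1. The function and the model

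We prove lower bounds on the memory needed to evaluate Argon2d and Argon2id. These functions grow a random directed graph, in which each new node points to its predecessor and to one older node. The second edge is revealed only when the predecessor has been computed. Throughout, a *node* carries one memory block, and a *group* is a set of consecutive nodes collapsed into one vertex.

Fix the numbers $p$ of lanes, $t$ of passes and $n=4p\Lambda$ of blocks, a block length $w$ and an index length $\beta$. We write the passes one after another. The nodes are the pairs $v=(l,j)$, with *lane* $0\le l<p$ and *column* $0\le j<4t\Lambda$. The columns are divided into $4t$ consecutive *slices* of length $\Lambda$.

**Definition 1.1 (Argon2 [5]).** Let $\pi$ be a permutation of $\{0,1\}^w$. The blocks in columns $0$ and $1$ are the input. For $v=(l,j)$ with $j\ge2$, put
$$
R_v=B_{(l,j-1)}\oplus B_{r(v)},\qquad B_v=\pi(R_v)\oplus R_v\oplus A_v, \tag{1.1}
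$$
where $A_v=B_{(l,j-4\Lambda)}$ if $j\ge4\Lambda$, and $A_v=0$ otherwise. The output is the XOR of the blocks in the last column.

In *Argon2d*, the *reference* $r(v)$ is chosen as follows. Let $J_1,J_2$ be the integers given by the first $\beta$ and the next $\beta$ bits of $B_{(l,j-1)}$. Put $l'=J_2\bmod p$, except that $l'=l$ in the first slice. Let $W$ consist of the nodes of lane $l'$ in the (at most) three preceding slices and, if $l'=l$, the earlier nodes of that lane in the current slice. Column $j-1$ is always omitted from $W$. Then $r(v)$ is the element of $W$ that has exactly
$$
y=\Big\lfloor |W|\,\lfloor J_1^2/2^\beta\rfloor/2^\beta\Big\rfloor \tag{1.2}
$$
later elements.

*Argon2id* differs only in the first two slices. There, $J_1,J_2$ come from a table computed from the public parameters with at most $n$ evaluations of $\pi$.

We call $(l,j-1)$ and $r(v)$ the *parents* of $v$. In the specification, the input blocks are hashes of the password and salt, and the output is hashed once more. We take the input blocks to be independent and uniform, and $\pi$ to be an independent uniform permutation. Algorithms are as in Alwen and Serbinenko [4], with access to both $\pi$ and $\pi^{-1}$.

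**Definition 1.2 (Parallel algorithm).** An algorithm has free access to the input and to its random coins. In round $\tau=1,2,\dots$ it has a state $\sigma_\tau\in\{0,1\}^*$, with $\sigma_1$ empty. After arbitrary computation, it either halts with an output, or chooses a string to keep and a non-empty batch of forward and inverse queries. The state $\sigma_{\tau+1}$ is the kept string followed by the answers. The *cumulative memory* and the *sustained space* of a run are
$$
\operatorname{cmc}=\sum_\tau|\sigma_\tau|,\qquad \operatorname{ssc}(x)=\#\{\tau:|\sigma_\tau|\ge x\}.
$$

A state need not consist of blocks. It may contain XORs of blocks, or any other encoding of past answers.

### 1.2. Results

**Condition 1.3 (Parameters).** The number of lanes $p$ is fixed, $1\le t\le n$, $2^\beta\ge8n$, and $w\ge\max\{8\beta,\,60\log_2(tn)\}$.

The specified values $w=8192$ and $\beta=32$ satisfy the last two inequalities for $n\le2^{29}$. Below, $\delta\in(0,1)$ depends only on $p$, $n$ is sufficiently large in terms of $p$, and
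$$
\eta=\exp(-n^{0.03})+2^{-w/4}.
$$
All statements hold for both Argon2d and Argon2id, under Condition 1.3.

**Theorem 1.4 (Sustained versus cumulative memory).** *Let $1\le L\le n^{1/20}$. For every algorithm, outside an event of probability at most $\eta$, a run with the correct output satisfies*
$$
\operatorname{ssc}(nw/L)\ge\delta tn\qquad\text{or}\qquad\operatorname{cmc}\ge\delta L\,tn^2w. \tag{1.3}
$$

**Theorem 1.5 (Sustained memory).** *Let $tn\le q\le\min\{2^{w/20},2^{\sqrt n}\}$. For every algorithm, outside an event of probability at most $\eta$, a run with the correct output and at most $q$ queries satisfies*
$$
\operatorname{ssc}\Big(\frac{\delta nw}{(\log_2q)^{3/2}}\Big)\ge\delta tn. \tag{1.4}
$$

Thus a run with $\operatorname{ssc}(nw/L)<\delta tn$ needs more than $2^{(\delta L)^{2/3}}$ queries, whenever this number lies in the range allowed for $q$. For bounded $L$, Theorem 1.4 gives the following.

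**Corollary 1.6 (Maximal memory-hardness).** *For every algorithm, each of the following holds for a run with the correct output, outside an event of probability at most $\eta$.*

1. *$\operatorname{cmc}\ge\delta tn^2w$.*
2. *For fixed $C\ge1$ and large $n$, if $\operatorname{cmc}\le Ctn^2w$, then $\operatorname{ssc}(\delta nw/(2C))\ge\delta tn$.*

The standard evaluation uses $O(nw)$ bits for $O(tn)$ rounds, so both parts are sharp up to constants.

### 1.3. Comparison with earlier bounds

Alwen, Chen, Pietrzak, Reyzin and Tessaro [3] proved that scrypt has cumulative memory complexity $\Omega(n^2w)$ in the random oracle model. However, scrypt can be evaluated at this cost with a bounded number of blocks. This motivates sustained space, introduced by Alwen, Blocki and Pietrzak [2], who built a special function that requires $\Omega(n/\log n)$ blocks for $\Omega(n)$ rounds.

The closest work is that of Blocki and Holman. In [7] they proved trade-offs between sustained space and cumulative cost for Argon2id in the dynamic pebbling game, where only whole blocks can be stored. In [8] they obtained such trade-offs in the random oracle model, with blocks defined by hashing the concatenation of the parents. The penalties in these results are polynomial in $n$. In Theorem 1.5, for large enough $w$, the penalty is superpolynomial already when memory is reduced by a factor $(\log n)^2$.

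Blocki and Holman [8] also set the goal of a practical function for which every algorithm either sustains linear space for linear time or has superquadratic cost. They reach it with a new function, DEGSample. Corollary 1.6(2) shows that, for Argon2 itself, quadratic cost forces linear sustained space. At a fixed linear threshold, their penalty $n^{2.5-\varepsilon}$ is stronger than ours.

For data-independent graphs, XOR-based rules were treated in [6] and ideal permutations in [10]. We know of no earlier proof of Corollary 1.6(1) for the data-dependent rule (1.1).

### 1.4. Discussion and open problems

**Encoded memory.** Storing XORs can beat storing blocks in data-dependent problems; see Marszalik [14]. We therefore do not compare the response to one random reference with a pebbling. We run the algorithm on many resampled references and analyze the combined computation.

**The exponent.** We do not know whether the exponent $3/2$ in (1.4) is optimal.

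**Constants and idealization.** Our $\delta$ is small and decreases rapidly with $p$, so the results do not certify particular deployed parameters. They also do not cover attacks that use the internal structure of the actual permutation.

**Many passwords.** We treat one evaluation. We leave open the corresponding bound for many inputs evaluated together.

## 2. Overview of the proof

Fix $q$ in the range of Theorem 1.5. Every run, with any oracle and from any state, is stopped before a batch that would take its number of queries above $q$. Implicit constants depend only on $p$. An event is *negligible* if its probability is
$$
O(2^{-w/3})+n^{O(1)}\exp(-\Omega(n^{0.04})).
$$
A union of boundedly many negligible events has probability at most $\eta$ for large $n$.

### 2.1. The planted experiment

The first $2\beta$ bits of a block form its *head*. The other $w'=w-2\beta\ge3w/4$ bits form its *tail*.

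In the *planted experiment*, all blocks $B_v$ are independent and uniform, and independent of $\pi$. The table, the references, $R_v$ and $A_v$ are defined as before, and
$$
Z_v=B_v\oplus R_v\oplus A_v.
$$
The oracle $O$ answers a forward query $R_v$ by $Z_v$, and an inverse query $Z_v$ by $R_v$. Ties are resolved by taking the first node, ordered by column and then by lane. All other queries are answered by $\pi$ or $\pi^{-1}$.

**Lemma 2.1 (Planting).** *The two experiments can be coupled so that, outside a negligible event, they have the same blocks and the same run, and the strings $R_v$ are distinct.*

*Proof.* In the original experiment, generate $\pi$ on demand: first for the table, then for the blocks, then for the algorithm. Answer each new query by a fresh uniform string, redrawing it if injectivity would fail. Use the same fresh strings in the planted experiment, including one for each $Z_v$. This is legitimate, because the $B_v$ are independent and uniform exactly when the input blocks and the $Z_v$ are.

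The experiments agree unless a fresh string equals a string already used, or some $R_v$ equals another $R_u$ or a table query. The first event has probability $O(q^22^{-w})$.

For the second, work in the planted experiment and condition on the table and all heads. This fixes the references. The tail of $R_v$ is then the XOR of two independent uniform tails. Different nodes have different pairs of parents, since the predecessor is the unique parent in the later column. Each possible coincidence thus has probability at most $2^{-w'}$, and there are $O(q^2)$ of them. ∎

From now on we work in the planted experiment. For $c\ge2$, let $\mathcal F_c$ be generated by the coins, $\pi$ and the blocks in columns before $c$. Let $O_c$ be the oracle in which only those columns are planted.

A node $v$ is *computed* in a round if that round contains the forward query $R_v$. Let $\tau_c$ be the first round in which the run with $O_c$ computes a node of column $c$, with $\tau_c=\infty$ if there is none. This run and $\tau_c$ are $\mathcal F_c$-measurable. The run with $O$ is called the *true run*.

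**Lemma 2.2 (Order of the columns).** *Outside a negligible event, for every $c$ the true run agrees with the run with $O_c$ up to and including the queries of round $\tau_c$. Moreover, if the output is correct, then all $\tau_c$ are finite and $\tau_2<\tau_3<\cdots$.*

*Proof.* Given $\mathcal F_c$, the string $Z_v$ is uniform for $v$ in columns $\ge c$, and the tail of $R_v$ is uniform for $v$ in columns $>c$. Except with probability $O(q^32^{-w'})$, there is no $c$ for which the run with $O_c$ makes one of the corresponding queries.

In that case, the first of its queries that $O$ may answer differently is in round $\tau_c$. This proves the agreement. It also shows that the true run computes no node of column $c+1$ up to round $\tau_c$.

Finally, let $c$ be the last column. The run with $O_c$ has the correct output with probability at most $2^{-w}$. Otherwise, a correct true run forces $\tau_c<\infty$. ∎

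### 2.2. Structure of the proof

We study each of the last $4t-2\ge2t$ slices separately, numbering its columns $1,\dots,\Lambda$. Let $N$ be the largest power of two below $\Lambda/2$, so that $n\le16pN$. Columns $1,\dots,N$ form the *window*, and columns $N+1,\dots,2N$ are the *challenges*. Computing a node in challenge $c$ reveals a reference of column $c+1$, which may fall in the window.

Write $\|\sigma\|=\max\{1,|\sigma|/w\}$, and $m_\tau=\|\sigma_\tau\|$ for the true run. For $\tau\ge2$ we have $m_\tau=|\sigma_\tau|/w$. In Section 3 we fix a constant $a>0$ and a threshold $s=\Theta(n/(\log q)^{3/2})$. Put
$$
d(m)=a\min\{N/m,\,N^{0.48}\}^2.
$$
Challenge $c$ is *slow* if
$$
\tau_{c+1}-\tau\ge d(m_\tau)\qquad\text{for every }\tau\le\tau_c. \tag{2.1}
$$
It is *costly* if $m_\tau>s$ for some $\tau\in[\tau_c,\tau_{c+1}+1]$.

**Proposition 2.3 (Hard challenges).** *There is a constant $\theta>0$ such that, outside a negligible event, the following holds whenever the output is correct. In every interval of at least $N^{0.35}$ challenges of a slice, at least a fraction $\theta/2$ are slow, and at least a fraction $\theta/2$ are costly.*

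Section 3 derives the properties of the reference graph that we need. Section 4 relates arbitrary states to sets of nodes. We combine the two in Section 5 to prove Proposition 2.3. Theorem 1.4 is deduced in Section 6, while Theorem 1.5 follows at once.

*Proof of Theorem 1.5.* There are at least $\theta tN$ costly challenges. Since the $\tau_c$ are strictly increasing, each round belongs to at most three intervals $[\tau_c,\tau_{c+1}+1]$. Hence at least $\theta tN/3$ states have more than $sw$ bits. This gives (1.4) for small $\delta$. ∎

## 3. Preliminaries on the reference graph

### 3.1. The law of a reference

Put $\kappa=1/(64p)$.

**Lemma 3.1 (References).** *The references of the nodes in columns $2,\dots,\Lambda$ of the slice are independent. For $1\le i\le j-2$,*
$$
\mathbb P\big(r(l,j)=(l,i)\big)\ge\frac{\kappa}{\sqrt{N(j-i)}}. \tag{3.1}
$$
*In particular, this probability is at least $\kappa/(2N)$ when $j\le2N+1$.*

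*Proof.* The references are functions of distinct heads, which gives independence. The event $l'=l$ has probability at least $1/(2p)$ and is independent of $J_1$. On this event we need (1.2) to equal $y=j-i-2$, where $y+1\le|W|\le16N$.

Since $2^\beta\ge8|W|$, it suffices that $U=J_1/2^\beta$ satisfies $y+\frac12\le|W|U^2<y+1$. This describes a subinterval of $[0,1)$ of length at least
$$
\frac1{4\sqrt{|W|(y+1)}}\ge\frac2{2^\beta}.
$$
Its probability is therefore at least half its length, and (3.1) follows. ∎

### 3.2. Collapsing

Merging consecutive nodes of a randomly grown graph is a standard device; see the metagraphs of [1] and, for branching processes, [12]. We use the following version.

**Definition 3.2 (Collapsed graph).** Let $k$ and $g\ge4$ be powers of two with $M=N/(kg)\ge8$. Divide the window of one lane into $k$ consecutive *layers*, and each layer into $M$ *groups* of $g$ consecutive nodes. The first $g/2$ nodes of a group form its *base*, and the last $g/4$ form its *top*. The node just before the top is its *gate*. A group has an *edge* to an earlier group if a node in its base has its reference in the top of the earlier group.

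The collapsed graph is *$D$-expanding* if, whenever $i<i'\le i+D$, there is an edge from every set of $M/8$ groups of layer $i'$ to every set of $M/8$ groups of layer $i$.

Let $\gamma$ be the smallest power of two that is at least $3072/\kappa$.

**Lemma 3.3 (Expansion).** *If $g\ge\gamma\sqrt{kD}$, then the collapsed graph is $D$-expanding with probability at least $1-k^2e^{-M}$.*

*Proof.* Fix two layers and two such sets. The tops in the earlier set contain $N/(32k)$ nodes. They lie within distance $2DN/k$ of each base node of the later set, and at most one is at distance $1$. By (3.1), each of these $Mg/16$ base nodes independently refers to one of the tops with probability at least $\kappa/(64\sqrt{kD})$. So there is no edge with probability at most
$$
\exp\Big(-\frac{\kappa Mg}{1024\sqrt{kD}}\Big)\le e^{-3M}.
$$
There are at most $k^24^M$ choices of layers and sets. ∎

Let $k_0$ be the smallest power of four that is at least $8\log_2q$, and put
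$$
g_0=\gamma\sqrt{k_0},\qquad M_0=\frac N{k_0g_0},\qquad s=\frac{M_0}{1000},\qquad a=(3840\gamma)^{-2}.
$$
Since $\log_2q\le\sqrt n$, we have $M_0=\Omega(n^{1/4})$.

Given a set $S$ of nodes, a group is *clean* if it is disjoint from $S$. A node is *$d$-deep for $S$* if it ends a path of at least $d$ window nodes, none in $S$, each a parent of the next.

**Proposition 3.4 (Properties of the graph).** *Outside a negligible event, the following hold in every lane of every slice under study.*

*(a) If $m\ge1$, $d(m)>1$ and $|S|\le15m$, then at least $N/16$ window nodes are $d(m)$-deep for $S$.*

*(b) The collapsed graph with parameters $k_0,g_0$ is $1$-expanding.*

*(c) The references of any $\lceil N^{0.2}\rceil$ consecutive nodes in columns $N+2,\dots,2N$ meet every interval of $\lceil N^{0.85}\rceil$ window nodes.*

Part (a) is a form of fractional depth-robustness. Stronger bounds are known for the Argon2i graph [9]. The quadratic one suffices here and has a short proof.

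*Proof.* Part (b) follows from Lemma 3.3. In (c), a given pair of intervals fails with probability at most $\exp(-\kappa N^{0.05}/2)$ by Lemma 3.1, and we take a union bound.

For (a), apply Lemma 3.3 with $D=k$ and $g=\gamma k$, for all powers of two $k\le N^{0.48}$. Here $M\ge N^{0.04}/\gamma$, so all these graphs are $k$-expanding outside a negligible event.

Given $m$ and $S$, let $k$ be the largest power of two not exceeding $\min\{N/(480\gamma m),N^{0.48}\}$. Then $k\ge4\sqrt{d(m)}$ and $|S|\le kM/32$. Call a layer *light* if at most $M/8$ of its groups meet $S$. At least $3k/4$ layers are light.

In the first light layer, call the clean groups *good*. In each later light layer, call a group good if it is clean and has an edge to a good group of the previous light layer. By induction and expansion, each light layer has at least $7M/8-M/8=3M/4$ good groups.

Start in the top of a good group of the $i$-th light layer. Walk down the lane to the base node that provides its edge, follow the reference, and repeat. The walk avoids $S$ and crosses the third quarter of $i$ groups. For $i>k/4$, it has at least $kg/16\ge k^2\ge d(m)$ nodes. The number of such starting nodes is at least $(k/2)(3M/4)(g/4)\ge N/16$. ∎

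## 4. From states to sets of nodes

Fix a slice and a challenge $c$, and let $V$ be the set of nodes of the slice in columns before $c$. Put $K=n^2$. Let $Y^1$ be the vector of blocks in column $c$, and let $Y^2,\dots,Y^K$ be auxiliary independent copies of it.

Substituting $Y^i$ for column $c$ turns $O_{c+1}$ into an oracle $O^i$. It also gives strings $Z_v^i$ for $v$ in column $c$, and references $r^i(v)$ and strings $R_v^i$ for $v$ in column $c+1$. A *response in copy $i$* is a forward query $R_v^i$ to $O^i$, for some $v$ in column $c+1$.

Let $\mathcal H$ be generated by the coins, $\pi$, the earlier slices, the heads of the blocks in $V$, and $Y^1,\dots,Y^K$. A *procedure* is a program, determined by $\mathcal H$, that starts from a string $\sigma$ and makes at most $Kq$ queries to $O^1,\dots,O^K$, in rounds.

**Proposition 4.1 (Extraction).** *Fix a procedure. With probability at least $1-4\cdot2^{-w/2}$, for every string $\sigma$ there is a set $S(\sigma)\subseteq V$ of size at most $15\|\sigma\|$ such that the run from $\sigma$ has the following properties.*

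1. *If a node of $V$ is computed in some round, each of its parents in $V\setminus S(\sigma)$ is computed in an earlier round.*
2. *If a response $R_v^i$ is made in some round and $r^i(v)\in V\setminus S(\sigma)$, then $r^i(v)$ is computed in an earlier round.*

The proof is a compression argument in the style of [11, 4]; see also [6, 10].

*Proof.* Condition on $\mathcal H$. The tails $X=(X_u)_{u\in V}$ are independent and uniform, and all references involved are fixed.

The *targets* of $O^i$ are the forward queries $R_v$ and inverse queries $Z_v$ for $v\in V$, the queries $R_v$ and $Z_v^i$ for $v$ in column $c$, and the responses in copy $i$. There are at most $n$ of them. Each target has a fixed head. Its tail is a fixed string XORed with the $X_u$ for $u$ in a set of at most three nodes of $V$, its *support*.

For $v\in V$, the support of $R_v$ is the set of parents of $v$ in $V$, and that of $Z_v$ also contains $v$. In column $c$, both targets have the parents in $V$ as support. The support of a response $R_v^i$ is $\{r^i(v)\}\cap V$.

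Fix $\sigma$. We follow the run and maintain a set $U\subseteq V$, initially empty. In each round, first go through the pairs of a query and a target of its oracle, in a fixed order. If the two are equal and the support is not contained in $U$, call the pair a *shortcut* and add the support to $U$. Afterwards, add to $U$ the nodes of $V$ computed in the round.

Let $S(\sigma)$ be the union of the supports of the shortcuts. Properties 1 and 2 hold by construction, so it remains to count the shortcuts.

Suppose that there are exactly $j$. We claim that $X$ can be recovered from the list of shortcuts and a sequence of $|V|-j$ tails. The decoder simulates the run, and knows $X_u$ for all $u$ in the current set $U$.

- A pair that is not listed is an equality exactly when its support lies in $U$ and the known values agree.
- At a listed pair, the decoder reads all but one of the unknown tails in the support. It solves for the last one from the query.
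- At the end of the round, it reads the unknown tails of the computed nodes.

The decoder then knows which targets were queried and all tails that enter their answers. Every other answer is determined by $\mathcal H$, so the simulation can continue. When the run ends, the decoder reads the remaining tails. It has saved one tail per shortcut, which proves the claim.

There are at most $Kqn\le q^4\le2^{w/4}$ pairs. Hence the probability of exactly $j$ shortcuts is at most
$$
2^{jw/4}2^{-jw'}\le2^{-jw/2}.
$$
The probability that some $\sigma$ has more than $4|\sigma|/w+1$ shortcuts is therefore at most
$$
\sum_{\ell\ge0}2^\ell\cdot2\cdot2^{-2\ell-w/2}=4\cdot2^{-w/2}.
$$
Otherwise, $|S(\sigma)|\le3(4|\sigma|/w+1)\le15\|\sigma\|$ for every $\sigma$. ∎

Since the conclusion holds for all strings simultaneously, it applies to states that depend on the blocks.

## 5. Resampling a column: proof of Proposition 2.3

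We keep the notation of Section 4. Suppose that $\tau_c<\infty$. In the run with $O_c$, let $\tau^*$ be the first round $\tau\le\tau_c$ that maximizes $\tau+d(\|\sigma_\tau\|)$. Let $\sigma^*$ be its state, and put $d^*=d(\|\sigma^*\|)$. Let $\sigma^\circ$ be the state of round $\tau_c$. All of these are $\mathcal F_c$-measurable.

Copy $i$ is *delaying* if $d^*\le1$, or if the algorithm, started from $\sigma^*$ with $O^i$, makes no response in any of its rounds $\rho<d^*+1$.

The *bounded run* of copy $i$ starts from $\sigma^\circ$ with $O^i$. It is abandoned at once if $\|\sigma^\circ\|>s$, and otherwise just before any batch that would produce a state of more than $sw$ bits. Copy $i$ is *blocking* if its bounded run makes no response.

If $\tau_c=\infty$, we call every copy delaying and blocking. Put $\theta=\frac14(\kappa/64)^p$.

### 5.1. The references of the copies

With probability at least $1-e^{-n}$, the following holds.

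> **(S)** For every choice of a set $D_l$ of at least $N/32$ window nodes in each lane $l$, at least $2\theta K$ copies $i$ satisfy $r^i(l,c+1)\in D_l$ for all $l$.

Indeed, for fixed sets, Lemma 3.1 shows that the copies qualify independently, each with probability at least $4\theta$. By the Chernoff bound, (S) fails with probability at most $2^{pN}e^{-\theta K/2}\le e^{-n}$.

Let $\mathcal G_c\in\mathcal F_c$ be the event that Proposition 3.4(a) and (b) hold in this slice and that the strings $R_v$ of its window are distinct. In the next two subsections we assume $\mathcal G_c$, (S), and the conclusion of Proposition 4.1 for the procedure described there. We may also assume that $\tau_c<\infty$.

### 5.2. Running the copies in parallel

We show that at least $2\theta K$ copies are delaying. Assume that $d^*>1$. Following [3], consider the procedure that runs all $K$ copies simultaneously from the same state.

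Let $D_l$ consist of the window nodes of lane $l$ that are $d^*$-deep for $S(\sigma^*)$. By Proposition 3.4(a), $|D_l|\ge N/16$. Suppose that a response is made in round $\rho$ and its reference lies in some $D_l$. By Proposition 4.1, the nodes of a path with at least $d^*$ nodes are computed in distinct earlier rounds. Thus $\rho\ge d^*+1$, and every copy provided by (S) is delaying.

### 5.3. Running the copies in sequence

We show that at least $2\theta K$ copies are blocking. Assume that $\|\sigma^\circ\|\le s$.

Consider the procedure that performs the $K$ bounded runs one after another. Its *configuration* consists of $\sigma^\circ$, the current state, the index of the copy and a query counter. This can be encoded in at most $5sw$ bits. We regard the configuration as the starting string, so that Proposition 4.1 applies from every round, with a set of size at most $75s$. The procedure has at most $Kq\le q^3$ rounds, and computes at most $s$ window nodes in each.

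Fix a lane and its collapsed graph with parameters $k_0,g_0$. An interval of rounds *sweeps* a layer if at least $M_0/2$ distinct gates of that layer are computed in it. The next lemma is a doubling argument of the kind used for stacked graphs in [13, 15].

**Lemma 5.1 (Doubling).** *An interval that sweeps layer $i$ has at least $2^{i-1}$ rounds.*

*Proof.* This is clear for $i=1$. For $i\ge2$, cut the interval after the first round by which $M_0/4$ distinct gates of layer $i$ have been computed. Each part computes at least $M_0/4-s$ such gates. It suffices to show that each part sweeps layer $i-1$.

Fix one part, and let $S$ be the set given by Proposition 4.1 for its first configuration. At least $M_0/4-76s\ge M_0/8$ of its computed gates belong to clean groups. By property 1, the bases of these groups are computed within the same part.

By Proposition 3.4(b), these groups have edges to at least $7M_0/8-75s\ge M_0/2$ clean groups of layer $i-1$. In each of those, property 1 shows that a top node, and hence the gate, is computed within the part. ∎

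Since $2^{k_0/2}\ge q^4>q^3$, the whole procedure sweeps no layer $i>k_0/2$. Let $S$ be the set for its initial configuration, so that $|S|\le M_0/8$. Each of these layers has at least $3M_0/8$ clean groups whose gate is never computed. Let $D_l$ be the union of their tops in lane $l$. Then
$$
|D_l|\ge\frac{k_0}2\cdot\frac{3M_0}8\cdot\frac{g_0}4\ge\frac N{32}.
$$
By Proposition 4.1, a response with its reference in $D_l$ would force one of these gates to be computed. So every copy provided by (S) is blocking.

### 5.4. Conclusion of the proof

Let $\mathcal B_c$ be the event that (S) fails, or that Proposition 4.1 fails for one of the two procedures. Then $\mathbb P(\mathcal B_c)\le e^{-n}+8\cdot2^{-w/2}$.

Given $\mathcal F_c$, all copies have the same probability $\theta_c$ of being delaying. If $\theta_c<\theta$, Markov's inequality shows that fewer than $2\theta K$ copies are delaying with conditional probability at least $1/2$. On $\mathcal G_c$, this forces $\mathcal B_c$. Therefore
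$$
\mathbb P\big(\mathcal G_c\cap\{\theta_c<\theta\}\big)\le2\,\mathbb P(\mathcal B_c).
$$
Summing over the at most $tn\le2^{w/20}$ challenges, we find that $\theta_c\ge\theta$ for all $c$, outside a negligible event.

Let $I_c$ be the indicator that copy $1$ is delaying. It is $\mathcal F_{c+1}$-measurable, so the variables $I_c-\theta_c$ are bounded martingale differences. By Azuma's inequality, their sum over an interval of $h\ge N^{0.35}$ challenges is below $-\theta h/2$ with probability at most $e^{-\theta^2h/8}$. Outside a negligible event, copy $1$ is thus delaying for at least a fraction $\theta/2$ of every such interval. The same argument applies to blocking.

Finally, suppose that the output is correct. We have $O^1=O_{c+1}$. By Lemma 2.2, the runs with $O^1$ from $\sigma^*$ and from $\sigma^\circ$ reproduce the true run through the queries of round $\tau_{c+1}$.

If copy $1$ is delaying, then $\tau_{c+1}\ge\tau^*+d^*$; when $d^*\le1$, this follows from $\tau_{c+1}>\tau_c$. By the choice of $\tau^*$, challenge $c$ is slow. If $c$ is not costly, the bounded run of copy $1$ reaches the response in round $\tau_{c+1}$, so copy $1$ is not blocking. This proves Proposition 2.3. ∎

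## 6. Cumulative memory: proofs of Theorem 1.4 and Corollary 1.6

Take $q=(tn)^3$, which Condition 1.3 allows. A run with more queries has $\operatorname{cmc}\ge(tn)^3w$ and satisfies (1.3), so we may stop the algorithm as in Section 2.

Assume that the output is correct and that the conclusions of Lemma 2.2 and Propositions 2.3 and 3.4 hold. For every challenge $c$, assume also the conclusion of Proposition 4.1 for the procedure that simply continues the algorithm with $O_{c+1}$. The exceptions form a negligible event.

Put $h=\lceil N^{0.35}\rceil$. Divide the challenges of each slice into *epochs* of $2h$ consecutive columns, discarding the remainder. There are at least $tN/(2h)$ epochs. The *cost* of the epoch $e+1,\dots,e+2h$ is
$$
\sum_{\tau_{e+1}\le\tau\le\tau_{e+2h}}m_\tau.
$$
Different epochs use disjoint rounds, so their costs add up to at most $\operatorname{cmc}/w$. The epoch *dips* if $m_\tau\le N^{0.1}$ for some $\tau\in[\tau_{e+1},\tau_{e+h}]$.

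### 6.1. Epochs that dip

**Lemma 6.1.** *An epoch that dips has cost $\Omega(N^{1.48})$.*

*Proof.* Let $\tau$ be a round of the dip, and put $c=e+2h$. In this proof, "computed" refers to rounds in $[\tau,\tau_c)$. We apply Proposition 4.1 at challenge $c$, and put $S_0=S(\sigma_\tau)$. Then $|S_0|\le15N^{0.1}$.

Each of the columns $e+h+1,\dots,c-1$ contains a computed node. Split the computed nodes in these columns into maximal intervals within lanes. By property 1, each interval either starts in column $e+h+1$ or is preceded by a node of $S_0$. So one interval has at least
$$
\frac{h-1}{|S_0|+p}\ge\lceil N^{0.2}\rceil
$$
nodes. We work in its lane.

Put $b=\lceil N^{0.85}\rceil$. Suppose that the nodes $x,\dots,x+b-1$ lie in the window and outside $S_0$. By Proposition 3.4(c), one of them is the reference of a computed node. Property 1 then shows that $x$ is computed. Hence all but at most $(|S_0|+1)b<N/16$ window nodes of the lane are computed.

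We finish with the checkpoint argument of [1]. Put $m=N^{0.52}$ and $D=\lfloor d(m)/2\rfloor=\Theta(N^{0.96})$. Suppose that the cost is at most $Dm/2$. Then the rounds of $[\tau,\tau_c)$ in some residue class modulo $D$ contribute at most $m/2$. Call these rounds, together with $\tau$, *checkpoints*. The union $S$ of the sets $S(\sigma_{\tau'})$ over the checkpoints $\tau'$ has at most $15m$ nodes.

By Proposition 3.4(a), some computed node is $d(m)$-deep for $S$. Suppose that it is computed in round $\rho$, and let $\tau'\le\rho$ be the latest checkpoint. By property 1 for the run from $\sigma_{\tau'}$, at least $d(m)$ nodes are computed in distinct rounds of $[\tau',\rho]$. This interval has at most $D<d(m)$ rounds, a contradiction. So the cost exceeds $Dm/2=\Omega(N^{1.48})$. ∎

### 6.2. Epochs that do not dip

Call challenge $c$ *high* if $m_{\tau_c}\ge n/L$, and *low* otherwise.

**Lemma 6.2.** *An epoch that does not dip and has at most $\theta h/4$ high challenges has cost $\Omega(hNL)$.*

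*Proof.* By Proposition 2.3, the first half of the epoch contains challenges $c_1<\dots<c_r$ that are slow and low, with $r\ge\theta h/4$.

Let $c$ be one of them, take $\tau\in[\tau_{e+1},\tau_c]$, and put $x=\tau_{c+1}-\tau$. Since $c$ is low and $n\le16pN$, (2.1) gives
$$
x\ge d(m_{\tau_c})\ge a\Big(\frac L{16p}\Big)^2.
$$
If $m_\tau\ge N^{0.52}$, then (2.1) also gives $m_\tau\sqrt x\ge\sqrt a\,N$. Otherwise $x\ge aN^{0.96}$ and $m_\tau>N^{0.1}$, so that $m_\tau x\ge aN^{1.06}$. As $L\le n^{0.05}$, in both cases
$$
m_\tau\ge\frac{aNL}{16p}\cdot\frac1{\tau_{c+1}-\tau}. \tag{6.1}
$$

We sum this bound as in [3]. Put $\Delta_i=\tau_{c_{i+1}}-\tau_{c_i}\in[1,q]$. For $1\le i\le r-2$, apply (6.1) with $c=c_{i+1}$ to the rounds in $(\tau_{c_i},\tau_{c_{i+1}}]$, and use $\tau_{c+1}\le\tau_{c_{i+2}}$. The sum of the reciprocals is at least
$$
\sum_{x=\Delta_{i+1}}^{\Delta_i+\Delta_{i+1}-1}\frac1x\ \ge\ \ln\frac{\Delta_i+\Delta_{i+1}}{\Delta_{i+1}}\ \ge\ \ln2+\frac12\ln\frac{\Delta_i}{\Delta_{i+1}}.
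$$
The last terms telescope, so the cost is at least
$$
\frac{aNL}{16p}\Big((r-2)\ln2-\frac12\ln q\Big).
$$
This is $\Omega(hNL)$, because $r=\Omega(h)$ and $\ln q=O(\log n)$. ∎

### 6.3. Completing the proofs

*Proof of Theorem 1.4.* Suppose that $\operatorname{ssc}(nw/L)<\theta tn/(256p)$. The rounds $\tau_c$ are distinct, so the same bound holds for the number of high challenges. Hence at most $tN/(4h)$ epochs have more than $\theta h/4$ high challenges, and at least $tN/(4h)$ epochs remain.

Since $hNL=O(N^{1.4})$, Lemmas 6.1 and 6.2 show that each remaining epoch has cost $\Omega(hNL)$. Therefore
$$
\operatorname{cmc}=\Omega(LtN^2w)=\Omega(Ltn^2w),
$$
which gives (1.3) for small $\delta$. ∎

*Proof of Corollary 1.6.* For part 1, take $L=1$. Both alternatives in (1.3) imply $\operatorname{cmc}\ge\delta tn^2w$. For part 2, take $L=2C/\delta$, which excludes the second alternative. ∎
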